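\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak{A}}
\newcommand{\algb}{\mathfrak{B}}
\newcommand{\algc}{\mathfrak{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Clop}{\mathrm{Clop}}

\begin{document}

\title{On embedding uniformly regular measures into the Jordan algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borodulin-Nadzieja and D\v{z}amonja that
a Boolean algebra with a strictly positive non-atomic uniformly regular measure
embeds, preserving the measure, into the Jordan algebra. The embedding is obtained
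by subdividing the unit interval and choosing an ultrafilter for each of its
points. The characterization of such algebras and the uniqueness of the Jordan
extension follow in a few lines.

The characterization involves a dense Cantor subalgebra. An example shows that
this has to mean uniformly dense in the Jordan algebra: for order density the
sufficiency part is false.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Maharam's theorem \cite{Maharam} describes all probability algebras. In the
separable non-atomic case there is only one, that of the Lebesgue measure.
Borodulin-Nadzieja and D\v{z}amonja \cite{BD} found a counterpart of this case
for finitely additive measures, with uniform regularity in place of separability
and Jordan measurable sets in place of Lebesgue measurable ones. Their main
theorem \cite[Theorem 4.1]{BD} says that a Boolean algebra with a strictly
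positive non-atomic uniformly regular measure is metrically isomorphic to a
subalgebra of the Jordan algebra $\JJ$. It goes on to characterize the algebras
supporting such measures as the subalgebras of $\JJ$ which contain a dense Cantor
subalgebra.\footnote{All references to \cite{BD} are to the arXiv version of May
2011.}

The proof in \cite{BD} has two stages. First the algebra is embedded into the
completion of a countable subalgebra, where it lands in the so-called Jordan
extension $\JJ_\mu$. Then $\JJ_\mu$ is shown to be isomorphic to $\JJ$
\cite[Theorem 4.9]{BD}. This takes a study of infinite partitions of unity, a
lemma producing elements of any prescribed measure, the inductive construction
of a dense tree of elements of measures $2^{-n}$, and a comparison of two Jordan
extensions.

Our proof of the embedding (Theorem \ref{main}) uses none of these steps. We cut
the interval to fit the algebra, so we never have to find elements of a
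prescribed measure. This represents a countable subalgebra by finite unions of
intervals. We then extend the representation to a homomorphism into the power
set of $[0,1)$ in an \emph{arbitrary} way, by choosing an ultrafilter at each
point. There are no Boolean identities to verify, and uniform regularity forces
every such extension to take Jordan measurable values and to preserve the
measure. The isomorphism of $\JJ_\mu$ and $\JJ$ becomes a consequence
(Corollary \ref{unique}).

The ingredients are classical. The subdivision of the interval comes from the
usual proof of Carath\'eodory's isomorphism theorem (see \cite[\S 41]{Halmos}),
and its endpoints are used to code measures in \cite[Section 3.3]{BD}. The choice
of ultrafilters is the idea of Stone's representation theorem, and amounts to
the easiest case of Sikorski's extension theorem. For uniformly regular measures
on compact spaces, homeomorphisms with the interval modulo null sets were studied
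by Babiker \cite{Babiker}, and a related statement on Jordan algebras is due to
Mercourakis \cite[Remark 1.10]{Mercourakis}. Ameen's thesis \cite{Ameen} returns
both to that statement and, under weaker assumptions, to the theorem of
\cite{BD}. We have not been able to consult the proofs in these three works, and
we claim no priority for the fact that the embedding does not require
non-atomicity.

One point in the statement of \cite[Theorem 4.1]{BD} needs a correction. We prove
the characterization with ``dense'' meaning \emph{uniformly dense in $\JJ$}. This
implies order density, so the embedding and the necessity part are obtained in
full. The sufficiency part is false for order density, whether in the subalgebra
or in $\JJ$; the argument in \cite{BD} passes from density to uniform density and
does not address non-atomicity. A counterexample is given in
Section \ref{versus}, which plays no role in the proof of Theorem \ref{main}.

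\section{Basic definitions}\label{definitions}

Measures on Boolean algebras are finitely additive probability measures, and
homomorphisms preserve the finite operations. An algebra \emph{supports} $\mu$ if
$\mu$ is strictly positive on it. A measure is \emph{non-atomic} if unity has
finite partitions into pieces of arbitrarily small measure. A \emph{metric
embedding} is an injective measure-preserving homomorphism; if it is onto, it is
a \emph{metric isomorphism}. A \emph{Cantor algebra} is a countable atomless
Boolean algebra.

A family $\DD\sub\alg$ is \emph{dense} in $\alg$ if below each nonzero element of
$\alg$ there is a nonzero element of $\DD$. It is \emph{uniformly $\mu$-dense} in
$\alg$ if for all $a\in\alg$ and $\eps>0$ some $d\in\DD$ satisfies $d\le a$ and
$\mu(a\setminus d)<\eps$. For strictly positive $\mu$ the second property implies
the first. By passing to complements we see that a subalgebra $\algb$ is
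uniformly $\mu$-dense in $\alg$ exactly when each $a\in\alg$ satisfies:
\begin{equation}\tag{$*$}
\text{for every $\eps>0$ there are $b,c\in\algb$ with }
b\le a\le c \text{ and } \mu(c\setminus b)<\eps .
\end{equation}
We call $\mu$ \emph{uniformly regular} if $\alg$ has a countable uniformly
$\mu$-dense subfamily, or equivalently a countable uniformly $\mu$-dense
subalgebra.

Let $\lambda$ be the Lebesgue measure on $[0,1)$. By an interval we mean a set of
the form $[s,t)$, and an \emph{elementary set} is a finite union of intervals. A
set $Y\sub[0,1)$ is \emph{Jordan measurable} if for every $\eps>0$ there are
elementary sets $E\sub Y\sub F$ with $\lambda(F\setminus E)<\eps$. The
\emph{Jordan algebra} $\JJ$ is the algebra of Jordan measurable sets modulo those
of measure zero. The measure $\lambda$ is strictly positive and non-atomic on
$\JJ$. In \cite{BD} this classical algebra is presented as a subalgebra of the
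Cohen algebra. Corollary \ref{unique} includes a proof that the two presentations
agree.

\section{Uniform regularity and the Jordan algebra}\label{embedding}

Here is the theorem of Borodulin-Nadzieja and D\v{z}amonja, with the meaning of
density made explicit.

\begin{thm}\label{main}
Let $\alg$ support a uniformly regular measure $\mu$, and let $\algb$ be a
countable uniformly $\mu$-dense subalgebra of $\alg$. Then there is a metric
embedding $\varphi\colon(\alg,\mu)\to(\JJ,\lambda)$. If $\mu$ is non-atomic, then
moreover $\varphi[\algb]$ is a Cantor algebra which is uniformly $\lambda$-dense,
and hence dense, in $\JJ$.

Thus the Boolean algebras supporting a non-atomic uniformly regular measure are,
up to isomorphism, exactly the subalgebras of $\JJ$ which contain a Cantor
algebra uniformly $\lambda$-dense in $\JJ$.
\end{thm}

The assertions about non-atomic measures use one observation.

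\begin{lem}\label{small}
A non-atomic measure is non-atomic on every uniformly dense subalgebra.
\end{lem}

\begin{proof}
Take a finite partition of unity into pieces of measure less than $\eps$. By
$(*)$, enlarge each piece to an element of the subalgebra which still has measure
less than $\eps$. Then make these elements disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The embedding.}
Write $\algb=\{b_n\colon n\in\om\}$ and let $P_n$ be the set of atoms of the
finite algebra generated by $\{b_i\colon i<n\}$. So $P_0=\{\mathbf 1\}$ and
$P_{n+1}$ refines $P_n$. To each $p\in P_n$ assign an interval $I_p$ of length
$\mu(p)$: start with $I_{\mathbf 1}=[0,1)$, and cut $I_p$ into consecutive
intervals $I_q$ of lengths $\mu(q)$, where $q\in P_{n+1}$ and $q\le p$.

Given $t\in[0,1)$, each $P_n$ has exactly one member $p$ with $t\in I_p$. These
members form a decreasing sequence of nonzero elements, so we can choose an
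ultrafilter $u_t$ on $\alg$ containing all of them. As the $u_t$ are
ultrafilters, the formula
\[ h(a)=\{t\in[0,1)\colon a\in u_t\} \]
defines a homomorphism $h\colon\alg\to\PP([0,1))$. For $p\in P_n$ we have
$h(p)=I_p$, because $u_t$ contains only one member of $P_n$. Every $b\in\algb$ is
a join of members of some $P_n$, so $h(b)$ is an elementary set of measure
$\mu(b)$.

Now let $a\in\alg$ and $\eps>0$, and take $b,c$ as in $(*)$. Then
\[ h(b)\sub h(a)\sub h(c) \quad\text{and}\quad
   \lambda\bigl(h(c)\setminus h(b)\bigr)=\mu(c\setminus b)<\eps . \]
Since $\eps$ is arbitrary, $h(a)$ is Jordan measurable. Moreover
$\lambda(h(a))=\mu(a)$, as both numbers lie between $\mu(b)$ and $\mu(c)$. Let
$\varphi(a)$ be the class of $h(a)$ in $\JJ$. The homomorphism $\varphi$
preserves the measure, and it is injective because $\mu$ is strictly positive.

\smallskip
\emph{The non-atomic case.}
If $\mu$ is non-atomic, then $\delta_n=\max\{\mu(p)\colon p\in P_n\}$ tends to
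$0$ by Lemma \ref{small}, since every finite partition in $\algb$ is refined by
almost all $P_n$. An atom of $\algb$ would therefore have measure zero, so
$\algb$ is a Cantor algebra. Any interval is filled, up to measure $2\delta_n$,
by those $I_p$, $p\in P_n$, which it contains. Hence the sets in $h[\algb]$
approximate from within every elementary set, and so every Jordan measurable set.
That is, $\varphi[\algb]$ is uniformly $\lambda$-dense in $\JJ$.

\smallskip
\emph{The converse.}
Suppose that $\algb\sub\alg\sub\JJ$, where $\algb$ is a Cantor algebra uniformly
$\lambda$-dense in $\JJ$. Then the restriction of $\lambda$ to $\alg$ is strictly
positive, it is uniformly regular as witnessed by $\algb$, and it is non-atomic
by Lemma \ref{small}.
\end{proof}

We can now recover \cite[Theorem 4.9]{BD}. Let a Cantor algebra $\algb$ support a
measure $\mu$, and let $\algc$ be the completion of $\algb$, that is, the Cohen
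algebra. The \emph{Jordan extension} $\JJ_\mu$ consists of those $a\in\algc$
which satisfy $(*)$; equivalently, the inner and outer measures of $a$ with
respect to $\algb$ coincide. It is a subalgebra, because $(*)$ is preserved by
joins and complements. Inner measure is superadditive and outer measure is
subadditive, so their common value is a measure on $\JJ_\mu$, again denoted by
$\mu$. It is strictly positive since $\algb$ is dense in $\algc$.

\begin{cor}\label{unique}
If a Cantor algebra $\algb$ supports a non-atomic measure $\mu$, then
$(\JJ_\mu,\mu)$ is metrically isomorphic to $(\JJ,\lambda)$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives a metric embedding $\varphi\colon\JJ_\mu\to\JJ$ with
$\varphi[\algb]$ uniformly $\lambda$-dense in $\JJ$. To see that it is onto, let
$x\in\JJ$ and put
\[ a=\bigvee\{d\in\algb\colon\varphi(d)\le x\}\in\algc . \]
For every $\eps>0$ there are $b,c\in\algb$ with $\varphi(b)\le x\le\varphi(c)$
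and $\mu(c\setminus b)<\eps$. They satisfy $b\le a\le c$, so $a\in\JJ_\mu$. Both
$\varphi(a)$ and $x$ lie between $\varphi(b)$ and $\varphi(c)$, so
$\lambda(\varphi(a)\bigtriangleup x)<\eps$. Hence $\varphi(a)=x$.
\end{proof}

For the usual product measure on the clopen subsets of $2^\om$, the Jordan
extension is the algebra denoted by $\JJ$ in \cite{BD}. So Theorem \ref{main}
holds for that presentation of the Jordan algebra as well.

\section{Density versus uniform density}\label{versus}

In the last assertion of Theorem \ref{main}, uniform density in $\JJ$ cannot be
weakened to density in $\JJ$, to uniform density in the subalgebra, or even to
both together.

\begin{thm}\label{example}
There are subalgebras $\algb\sub\alg\sub\JJ$ such that
\begin{enumerate}
\item $\algb$ is a Cantor algebra which is dense in $\JJ$, and hence in $\alg$;
\item $\algb$ is uniformly $\lambda$-dense in $\alg$;
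\item no non-atomic measure on $\alg$ is uniformly regular.
\end{enumerate}
\end{thm}

The obstruction in (3) is a partition of unity whose measures add up to less than
$1$. Such partitions are used for the Cohen algebra in \cite[Section 4]{BD}.

\begin{proof}
Let $m$ be the usual product measure on the Borel subsets of $2^\om$, and let
$[s]$ be the cylinder determined by $s\in2^{<\om}$. Let $S$ be the set of finite
sequences of length $2n$, for some $n\ge0$, whose last $n$ terms are zero. The
empty sequence is in $S$, and every finite sequence has an extension in $S$. For
$s\in S$ put
\[ K_s=[s]\setminus\bigcup\{[t]\colon t\in S,\ t\supsetneq s\},
   \qquad\text{and let}\qquad X=\bigcup_{s\in S}K_s . \]
Thus $K_s$ consists of the points whose longest initial segment in $S$ is $s$.
These sets are pairwise disjoint, and $X$ is the set of points with only finitely
many initial segments in $S$. Since $m(\{x\colon x|2n\in S\})=2^{-n}$, the
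Borel--Cantelli lemma gives $m(X)=1$.

It follows that $m$ is strictly positive and non-atomic on the algebra $\Clop(X)$
of relatively clopen subsets of $X$. It is also uniformly regular there, because
each such set is a countable union of sets of the form $[r]\cap X$,
$r\in 2^{<\om}$. By Theorem \ref{main} we may regard $(\Clop(X),m)$ as a dense
subalgebra of $(\JJ,\lambda)$.

Let $\alg$ consist of those members of $\Clop(X)$ which are unions of sets $K_s$.
Let $\algb$ be generated by the sets $[s]\cap X$, $s\in S$. For $s\in S$ we have
$[s]\cap X=\bigcup\{K_t\colon t\in S,\ t\supseteq s\}$, so $\algb\sub\alg$.

\smallskip
(1) Every finite sequence has an extension in $S$, so the countable algebra
$\algb$ is dense in $\Clop(X)$, and hence in $\JJ$. It is atomless because $\JJ$
is.

\smallskip
(2) Let $A\in\alg$, say $A=U\cap X$ with $U$ open in $2^\om$, and let
$K_s\sub A$. The compact set $[s]\setminus U$ misses $K_s$, so it is covered by
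finitely many cylinders $[t]$ with $t\in S$ and $t\supsetneq s$. Removing them
from $[s]\cap X$ gives $B\in\algb$ with $K_s\sub B\sub A$. Hence $A$ is a
countable union of members of $\algb$, and (2) follows from the
$\sigma$-additivity of $m$.

\smallskip
(3) Suppose that $\nu$ is a non-atomic measure on $\alg$ and that $\DD\sub\alg$
is countable and uniformly $\nu$-dense. Write $S=\{s_n\colon n\in\om\}$. No
member of $\alg$ splits $K_{s_n}$, so by non-atomicity there is $A_n\in\alg$ with
$K_{s_n}\sub A_n$ and $\nu(A_n)<2^{-n-2}$. The sets
$C_n=A_n\setminus\bigcup_{i<n}A_i$ are pairwise disjoint, cover $X$, and satisfy
$\sum_n\nu(C_n)\le1/2$. For every $M\sub\om$ the set $C(M)=\bigcup_{n\in M}C_n$
belongs to $\alg$: it is a union of sets $K_s$, and both it and its complement
are open in $X$.

For $D\in\DD$ let $N_D=\{n\colon D\cap C_n\ne\emptyset\}$. Choose $M\sub\om$ such
that every infinite $N_D$ meets both $M$ and $\om\setminus M$. (Go through these
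countably many sets, pick two new numbers from each, and put just one of the two
into $M$.) If $D\in\DD$ and $D\sub C(M)$, then $N_D\sub M$. So $N_D$ is finite,
and $\nu(D)\le\sum_{n\in M}\nu(C_n)$. By uniform density,
$\nu(C(M))\le\sum_{n\in M}\nu(C_n)$. The same holds for $\om\setminus M$, and
therefore
\[ 1=\nu(C(M))+\nu(C(\om\setminus M))\le\sum_{n\in\om}\nu(C_n)\le\frac12 , \]
a contradiction.
\end{proof}

\end{document}
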